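\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\title{Flat transversals for $r$-wise intersecting convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to a constant factor in the codimension, which flats are guaranteed to hit many members of an intersecting family of convex sets. A family is $r$-wise intersecting if any $r$ or fewer of its members have a common point. B\'ar\'any and Kalai asked for which $r$, $k$ and $d$ every finite $r$-wise intersecting family of convex sets in $\R^d$ has a $k$-flat hitting a positive fraction of its members. We prove that for every fixed $r\ge2$ the smallest such $k$ is $d-\Theta(d^{1-1/r})$. More precisely, boundedly many flats of codimension $\lfloor (d+1)^{1-1/r}\rfloor$ always pierce the whole family, while there are arbitrarily large families in which every flat of codimension at least $C_rd^{1-1/r}$ hits only boundedly many members.
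\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-flat} in $\R^d$ is an affine subspace of dimension $k$, and its \emph{codimension} is $d-k$. A flat \emph{hits} a set if they have a common point, and a collection of flats \emph{pierces} a family if each member is hit by one of them. A family is \emph{$r$-wise intersecting} if any $r$ or fewer of its members have a common point. By Helly's theorem~\cite{helly}, a finite $(d+1)$-wise intersecting family of convex sets in $\R^d$ is pierced by one point. For $2\le r\le d$, applying this after a projection to $\R^{r-1}$ shows that a finite $r$-wise intersecting family is pierced by one flat of codimension $r-1$.

One expects much smaller flats to suffice if a bounded number of them may be used. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin made this precise in a colorful setting.

\begin{conjecture}[Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite{mrr}]\label{conj:mrr}
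Let $\F_1,\dots,\F_d$ be finite families of convex sets in $\R^d$ such that any $d$ sets, one from each family, have a common point. Then there are $k_1,\dots,k_d$ with sum at most $d$ such that each $\F_i$ is pierced by a number of $k_i$-flats bounded in terms of $d$.
\end{conjecture}

Let $r$ of the families be equal and let the others be $\{\R^d\}$. The conjecture then predicts that boundedly many $\lfloor d/r\rfloor$-flats pierce any $r$-wise intersecting family. B\'ar\'any and Kalai~\cite[Section 8.1]{bk} posed the general fractional question: for which $r$, $k$ and $d$ does some $k$-flat always hit a positive fraction of such a family? Let $\kappa(d,r)$ be the largest $c\le d$ for which there is a $\beta>0$ such that every finite $r$-wise intersecting family $\F$ of convex sets in $\R^d$ has a flat of codimension $c$ hitting at least $\beta|\F|$ members. The question is to find $\kappa(d,r)$.

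Earlier work concentrated on lines in $\R^3$. B\'ar\'any~\cite{barany} treated cylinders and fat sets, and B\'ar\'any, Dillon, P\'alv\"olgyi and Varga~\cite{bdpv} treated two families of sets lying in parallel planes. Recently Rubin settled the case $d=3$, $r=2$.

\begin{theorem}[Rubin \cite{rubin}]\label{thm:rubin}
There is a $\beta>0$ such that every finite family $\F$ of pairwise intersecting convex sets in $\R^3$ has a line hitting at least $\beta|\F|$ members.
\end{theorem}

By projection, $\kappa(d,2)\ge2$ for $d\ge3$. For fixed $r$, we know of no published lower bound on $\kappa(d,r)$ that grows with $d$, and of no published upper bound that is $o(d)$. The usual tools are missing here: already for lines in $\R^3$ there is no fractional Helly theorem, as shown by Alon, Kalai, Matou\v sek and Meshulam~\cite{akmm}, and there are no weak $\eps$-nets of bounded size, as shown by Cheong, Goaoc and Holmsen~\cite{cgh}.

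Our main result says that for any fixed $r$, flats of almost full dimension are needed.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a $C_r$, and for every $d$ there is an $m=m(d,r)$, with the following property. There are arbitrarily large finite $r$-wise intersecting families of convex bodies in $\R^d$ in which every flat of codimension at least $C_rd^{1-1/r}$ hits at most $m$ members.
\end{theorem}

In particular, the prediction $\lfloor d/r\rfloor$ is wrong for every $r\ge 2$ once $d$ is large. The construction is given in Section~\ref{sec:construction}, and the claim behind it is proved in Section~\ref{sec:grid}.

Our second result shows that the exponent is optimal, even if we want to pierce the whole family.

\begin{theorem}\label{thm:pierce}
For every $r\ge2$ and $d\ge1$ there is a $C=C(d,r)$ such that every finite $r$-wise intersecting family of convex sets in $\R^d$ is pierced by at most $C$ flats of codimension $\lfloor(d+1)^{1-1/r}\rfloor$.
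\end{theorem}

Theorem~\ref{thm:pierce}, which contains Theorem~\ref{thm:rubin}, is proved in Section~\ref{sec:pierce}. Together, the two results answer the question of B\'ar\'any and Kalai for every fixed $r$, up to a constant factor in the codimension:
\[
\lfloor(d+1)^{1-1/r}\rfloor\le\kappa(d,r)<C_r\,d^{1-1/r}.
\]

Our starting point is the proof by Jung and P\'alv\"olgyi~\cite{jp} of their fractional Helly theorem for fat convex sets (see also \cite[Proposition 1]{barany}). They shrink the smallest set to a point, inflate the others to compensate, and view the family from that point. The sets look fat from there, and fat sets are easy to hit. General convex sets have no useful smallest member. For Theorem~\ref{thm:pierce} we therefore inflate the sets slightly and search among all projective viewpoints for one from which every set looks fat in sufficiently many directions. For Theorem~\ref{thm:main} we build sets that defeat every viewpoint. At first these sets only touch, and the trade of shrinking one set while inflating the others makes them intersect.

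Some other ingredients also have precedents. Convex sets that touch many prescribed lines at their vertices, and are then inflated, appear in~\cite{cgh}. The closures in the proof of Claim~\ref{cl:strata} are a multidegree version of the finite degree closures of Nie and Wang~\cite{nw}. The balancing condition in Claim~\ref{cl:view} is modeled on radial isotropic position, as used by Forster~\cite{forster}.

\section{Families without large transversals}\label{sec:construction}

In this section we describe the construction and derive Theorem~\ref{thm:main} from Claim~\ref{cl:few}.

Let $D\ge2$ be a power of two, and put $n=D^r$ and $n_j=D^{r-j}$. The model is the tensor product of $r$ copies of $\R^D$. Fixing a vector in one factor gives a subspace of dimension $n^{1-1/r}$, and $r$ such subspaces, one for each factor, share a nonzero vector. These subspaces have transversals of small dimension, which we destroy by a perturbation. To keep the intersections, the sets must become slightly thicker. The scales are chosen so that each set can be moved by much more than this thickness.

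\smallskip
\textbf{Degree bounds.} Let $b(0)=(D,\dots,D)$ have $r-1$ entries, and obtain $b(l+1)$ from $b(l)$ by doubling its first entry that is smaller than $n$. The first $j$ entries reach $n$ at step $\ell_j=j\log_2(n/D)$, and the process ends at $\ell=\ell_{r-1}$. For a positive integer $e$, a polynomial in $j\le r-1$ variables has \emph{type $(l,e)$} if its degree in the $k$th variable is less than $e\,b_k(l)$ for all $k\le j$. A product of polynomials of types $(l,e)$ and $(l,e')$ has type $(l,e+e')$. A matrix has a given type if all its entries do.

\smallskip
\textbf{Parameters.} Let $N\ge D+r$ be arbitrary. For $j\in[r]$ and $a\in[N]$ choose a number $\xi_{j,a}$. For each $0\le l\le\ell$ choose also an $n_{j-1}\times n_j$ matrix $S_{j,a,l}$ of polynomials in $j-1$ variables, of type $(l,3\cdot8^{j-1})$, with every permitted monomial present in every entry. We take the numbers $\xi_{j,a}$ and all these coefficients to be positive reals that together are algebraically independent over $\Q$. Let $s_a$ be the list of the coefficients of all $S_{j,a,l}$ with the given $a$. Polynomials are evaluated at tuples $t\in[N]^j$ by the rule
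\[
p(t)=p(\xi_{1,t_1},\dots,\xi_{j,t_j}).
\]

\textbf{The cones.} For $\eps>0$ put $\delta_r=\eps$ and $\delta_{j-1}=\delta_j^{\ell+2}$. Let $V_j(x)$ be the $n_{j-1}\times n_j$ matrix obtained by stacking the blocks $I,xI,\dots,x^{D-1}I$. For $t\in[N]^{j-1}$ and $a\in[N]$ define
\[
X^l_{t,a}=V_j(\xi_{j,a})+\sum_{k=0}^l\delta_j^{k+1}S_{j,a,k}(t),\qquad X_{t,a}=X^\ell_{t,a},\qquad B_{t,a}=B_tX_{t,a},
\]
starting with the $n\times n$ identity matrix for the empty tuple. If $t$ has length $j\ge1$, then $B_t$ is an $n\times n_j$ matrix with positive entries. For $i\in[N]$ let $\Gamma_i$ consist of all sums
\begin{equation}\label{eq:cone}
\sum_{t\in T}B_{t,i}z_t,
\end{equation}
where $T$ is a set of tuples of lengths $0,\dots,r-1$ with entries in $[i-1]$, the columns of the matrices $B_t$ $(t\in T)$ together span the whole space, and each $z_t$ is a nonzero vector with nonnegative entries. The set $\Gamma_i$ is a semialgebraic convex cone in the open positive orthant. It need not be closed, because of the spanning condition.

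\begin{claim}\label{cl:few}
There are integers $c_r$, depending only on $r$, and $m_0$, depending only on $r$ and $D$, such that the following holds for every $N$. If $\eps>0$ is small enough, then every linear subspace of codimension $c=c_rD^{r-1}$ meets at most $m_0$ of the cones $\Gamma_1,\dots,\Gamma_N$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the smallest power of two with $D^r\ge d+1$. Then $c\le C_rd^{1-1/r}$ for $C_r=2^rc_r$, and we may assume $c\le d$. It is enough to construct the family in the hyperplane $H=\{x\in\R^n:\sum x_k=1\}$ and to consider flats of codimension exactly $c$ in $H$. Indeed, we can then map $H$ affinely onto $\R^d$, and taking preimages of flats preserves codimension.

For $\eps=0$ and each $j$, the columns of the matrices $B_t$ with $t\in[D]^j$ span $\R^n$, by the Vandermonde determinant. Fix $\eps>0$ so small that this remains true and Claim~\ref{cl:few} applies.

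First we make room for inflating. Let $Y_i$ be the set of subspaces of codimension $c$ that meet $\Gamma_i$. The Grassmannian is a compact semialgebraic set, so it has a finite triangulation in which each of the semialgebraic sets $Y_i$ is a union of open simplices~\cite{bpr}. For an open simplex $\sigma$, let $\sigma^+$ be the set of subspaces strictly closer to $\sigma$ than to any other open simplex of the same dimension. This is an open set containing $\sigma$, and each subspace lies in at most $n^2$ of these sets, one for each dimension. Let $Y_i^+$ be the union of the sets $\sigma^+$ with $\sigma\subset Y_i$. Each subspace lies in at most $m=n^2m_0$ of the sets $Y_i^+$. Put
\[
\Omega_i=\{x\in H:\text{every subspace of codimension $c$ through $x$ is in }Y_i^+\}.
\]
This set contains $\Gamma_i\cap H$, and it is open in $H$ since the Grassmannian is compact. A flat of codimension $c$ in $H$ hits at most $m$ of the sets $\Omega_i$.

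It remains to find $r$-wise intersecting convex bodies $K_i\subset\Omega_i$ for $D<i\le N$. For a sequence $J=(i_1<\dots<i_r)$ of such indices and $j\in[r]$, let $\Pi_j(J)$ be the set of points of $H$ of the form
\[
\sum_{t\in[i_j-1]^{j-1}}\mu_tB_{t,i_j,\dots,i_r}\qquad\text{with all }\mu_t>0.
\]
It is nonempty, and it lies in $\Gamma_{i_j}$ because $i_j>D$. For $j<r$ it also lies in the closure of $\Pi_{j+1}(J)$, since every vector in the sum for $j$ appears in the sum for $j+1$.

We define the bodies in increasing order of $i$, along with points $x_j(J)\in\Pi_j(J)$ interior to all of $K_{i_1},\dots,K_{i_j}$. At step $i$, consider all pairs $J,j$ with $i_j=i$. Choose $x_j(J)\in\Pi_j(J)$, and if $j>1$ choose it so close to $x_{j-1}(J)$ that it is interior to $K_{i_1},\dots,K_{i_{j-1}}$. The convex hull of the chosen points is a compact subset of $\Gamma_i\cap H$. Let $K_i$ be its Minkowski sum with a ball so small that $K_i\subset\Omega_i$. In the end, $x_r(J)$ is a common point of $K_{i_1},\dots,K_{i_r}$.
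\end{proof}

\section{Infinitesimals and polynomials on a grid}\label{sec:grid}

In this section we prove Claim~\ref{cl:few}. The main step is Claim~\ref{cl:approx}, which says that from any viewpoint the matrices $B_t$ look like the values of a polynomial, and that a high degree is needed only on a small part of the grid.

We regard $\eps$ as a positive infinitesimal in the field $\K$ of real Puiseux series in $\eps$. This field is real closed. By quantifier elimination, every first-order condition in the language of ordered fields is equivalent, over all real closed fields, to a Boolean combination of sign conditions on integer polynomials in its variables and parameters (see~\cite{bpr}). Hence a statement about $\eps$ with real parameters holds in $\K$ if and only if it holds for all small real $\eps>0$. So it suffices to prove Claim~\ref{cl:few} for subspaces of $\K^n$, with the cones defined by~\eqref{eq:cone} over $\K$.

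The largest absolute value of an entry or coefficient of $x$ is denoted by $\|x\|$. We write $x=O(y)$ if $\|x\|\le Cy$ for some real $C$, and $x=o(y)$ if this holds for every real $C>0$. In the latter case $\|x\|\le\eps^qy$ for some rational $q>0$. For positive $x,y$, we write $x\asymp y$ if $x=O(y)$ and $y=O(x)$. These real constants may depend on everything, including $N$. In contrast, a cardinality is called \emph{bounded} only if it is bounded in terms of $r$ and $D$.

If $x=O(1)$, then $\st x$ is its constant term. For a subfield $F\subset\K$, the values of $\st$ on such elements of $F$ form a subfield $\bar F\subset\R$. If $F$ is generated by rational powers of $\eps$ and some reals, then $\bar F$ is generated by those reals. For $\Sigma\subset[N]$, let $F_\Sigma$ be generated by all rational powers of $\eps$, all $\xi_{j,a}$, and the lists $s_a$ with $a\in\Sigma$. The following facts are standard.

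\begin{claim}\label{cl:fields}
Let $F$ be a subfield of $\K$.
\begin{itemize}
\item[(a)] If $F'\subset\K$ is generated over $F$ by $k$ elements, then $\bar F'$ has transcendence degree at most $k$ over $\bar F$.
\item[(b)] Let $s$ be a real vector whose entries are algebraically independent over $\bar F$. A first-order condition with parameters in $F$ that holds at $s$ also holds at all real vectors close enough to $s$.
\end{itemize}
\end{claim}

\begin{proof}
Any nonzero polynomial $p$ over $F$ can be scaled so that $\|p\|=1$, and then $\st p$ is a nonzero polynomial over $\bar F$. For (a), apply this to an algebraic relation among any $k+1$ elements of $F'$ of size $O(1)$. For (b), eliminate the quantifiers and apply it to each nonzero polynomial $p$ that occurs. As $(\st p)(s)\ne0$, the sign of $p$ is constant on the real vectors near $s$.
\end{proof}

In the next four claims $A\subset[N]$ is fixed and $0\le j\le r-1$. Let $P_l$ be the space of real polynomials in $j$ variables of type $(l,1)$. For $E\subset A^j$, let $h_l(E)$ be the dimension of the restriction of $P_l$ to $E$. The space of polynomials of type $(l,e)$ is a sum of $e^j$ monomial multiples of $P_l$, so its restriction to $E$ has dimension at most $e^jh_l(E)$.

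A \emph{chain} is a sequence $E_0\supset\dots\supset E_\ell$ of subsets of $A^j$, and we put $E_{\ell+1}=\emptyset$. A set $U$ \emph{controls} the chain if, for each $l$, every $p\in P_l$ vanishing on $U\cap E_l$ vanishes on $E_l$. The \emph{rank} of the chain is the smallest size of such a set. It is at least $h_l(E_l)$ for every $l$, and it is subadditive under termwise unions. It equals
\begin{equation}\label{eq:rank}
\sum_{l=0}^{\ell}\bigl(h_l(E_l)-h_l(E_{l+1})\bigr)=h_0(E_0)+\sum_{l=1}^{\ell}\bigl(h_l(E_l)-h_{l-1}(E_l)\bigr).
\end{equation}
To see this, restrict to $E_l$ the members of $P_l$ that vanish on $E_{l+1}$. This gives a space of dimension $h_l(E_l)-h_l(E_{l+1})$, so a controlling set has at least that many points in $E_l\setminus E_{l+1}$. Conversely, choose $U_l\subset E_l\setminus E_{l+1}$ of exactly that size on which this space takes arbitrary values. Then $\bigcup_l U_l$ controls the chain, by downward induction on $l$.

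\begin{claim}\label{cl:strata}
Suppose that a chain has rank at most $jD^j$ and that $E_l=\emptyset$ for $l\ge\ell_j$. Then there are a partition $A^j=\Theta_0\cup\dots\cup\Theta_{\ell_j}$ and polynomials $q_l\in P_l$ such that $\Theta_l\cap E_l=\emptyset$, the polynomial $q_l$ has no zero on $\Theta_l$ and vanishes on every $\Theta_k$ with $k>l$, and
\[
\sum_lh_l(\Theta_l)\le2^{j+1}(j+1)^2D^j.
\]
\end{claim}

\begin{proof}
Let $Z_l\subset A^j$ be the common zero set of the members of $P_l$ that vanish on $E_l$, and let $q_l$ be a generic such member, so that its zero set in $A^j$ is exactly $Z_l$. These sets decrease, $Z_{\ell_j}=\emptyset$, and $h_k(Z_l)=h_k(E_l)$ for $k\le l$. Put $Z_{-1}=A^j$ and $\Theta_l=Z_{l-1}\setminus Z_l$. Only the inequality remains to be proved.

Define $h'_l$ like $h_l$, but with type $(l,2)$. The space $q_lP_l$ shows that $h_l(\Theta_l)\le h'_l(Z_{l-1})-h'_l(Z_l)$. Hence
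\[
\sum_lh_l(\Theta_l)\le2^jD^j+\sum_{l=0}^{\ell_j-1}\bigl(h'_{l+1}(Z_l)-h'_l(Z_l)\bigr).
\]
Each of the $j$ terms with $l\in\{\ell_0,\dots,\ell_{j-1}\}$ is at most $2^{j+1}h_l(Z_l)\le2^{j+1}jD^j$.

For any other $l$, the bounds $b(l-1),b(l),b(l+1)$ differ in a single variable $x$, where they are $k,2k,4k$ for some $k$. Let $W(u)$ be the restriction to $Z_l$ of the polynomials that have degree less than $u$ in $x$ and obey the bounds $b(l)$ in the other variables. Multiplication by $x$ maps $W(u)/W(u-1)$ onto $W(u+1)/W(u)$. Therefore
\[
\dim W(8k)/W(4k)\le4\dim W(2k)/W(k)=4\bigl(h_l(E_l)-h_{l-1}(E_l)\bigr).
\]
The spaces measured by $h'_{l+1}(Z_l)$ and $h'_l(Z_l)$ are the sums of the multiples of $W(8k)$ and of $W(4k)$, respectively, by the same $2^{j-1}$ monomials. So the term of $l$ is at most $2^{j+1}(h_l(E_l)-h_{l-1}(E_l))$. By~\eqref{eq:rank}, these terms add up to at most $2^{j+1}jD^j$.
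\end{proof}

Next we show that strong cancellation in the product $gB_t\cdot X_{t,a}$ is rare, whatever the matrix $g$ is.

\begin{claim}\label{cl:deep}
Let $j\ge1$ and let $g$ be an invertible $n\times n$ matrix over $\K$. The sets
\[
\Delta_l=\{(t,a)\in A^{j-1}\times A:\ gB_{t,a}=o(\delta_j^{l+1}\|gB_t\|)\}\qquad(0\le l\le\ell)
\]
form a chain of rank at most $D^j$.
\end{claim}

\begin{proof}
Take $U=\bigcup_lU_l$ as in the proof of~\eqref{eq:rank}. For $u\in U_l$ put $l(u)=l$, and choose $p_u\in P_l$ that equals $1$ at $u$ and vanishes on $\Delta_{l+1}$ and on $U_l\setminus\{u\}$. Write $u'$ for $u$ without its last entry.

For a generic real row vector $\rho$, the row vector $\gamma=\rho g$ satisfies $\|\gamma B_t\|\asymp\|gB_t\|$ for all tuples $t$. So for some rational $q>0$ the following holds: there is a $\gamma\in\K^n$ such that for all $u\in U$,
\begin{equation}\label{eq:deep}
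\gamma B_{u'}\ne0\quad\text{and}\quad\|\gamma B_{u'}X_u\|\le\eps^q\delta_j^{l(u)+1}\|\gamma B_{u'}\|.
\end{equation}
View this as a condition on the coefficients of all the matrices $S_{j,a,l}$ with the given $j$. Its parameters involve only powers of $\eps$, the numbers $\xi$, and the matrices $S$ with smaller first index. By Claim~\ref{cl:fields}(b), it survives small real changes of these coefficients.

Choose small real $n_{j-1}\times n_j$ matrices $Y_u$ $(u\in U)$ whose entries are algebraically independent over $\bar F_{[N]}$, and add $\sum_{u\in U_l}p_u(\cdot,\xi_{j,a})Y_u$ to each $S_{j,a,l}$. This adds $\delta_j^{l(u)+1}(Y_u+o(1))$ to $X_u$. Let $\gamma$ satisfy~\eqref{eq:deep} for the changed matrices, and put $\varphi_u=\gamma B_{u'}/\|\gamma B_{u'}\|$. In terms of the original $X_u$ we obtain
\[
(\st\varphi_u)Y_u=-\st\bigl(\delta_j^{-l(u)-1}\varphi_uX_u\bigr).
\]
Let $F$ be generated over $F_{[N]}$ by the entries of $\gamma$. We have found a nontrivial linear equation over $\bar F$ for each column of each $Y_u$. So passing from $\bar F_{[N]}$ to $\bar F$ lowers the transcendence degree of the entries of these matrices by at least $n_j|U|$. By Claim~\ref{cl:fields}(a), it lowers it by at most $n$. Thus $|U|\le n/n_j=D^j$.
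\end{proof}

The independence of the numbers $\xi_{j,a}$ lets us treat exceptional values of the last coordinate one by one, without raising degrees.

\begin{claim}\label{cl:bump}
Let $j\ge1$ and $T\subset A^{j-1}$. Let $\Psi$ be a polynomial in $j$ variables over $\K$ such that the univariate polynomial $\Psi(t,\cdot)$ is nonzero for all $t\in T$. Call $(t,a)\in T\times A$ a \emph{near root} if $\Psi(t,a)=o(\|\Psi(t,\cdot)\|)$, and let $\Lambda$ be the set of last entries of near roots. Then $|\Lambda|$ is at most the number of coefficients of $\Psi$.

Moreover, for every positive integer $Q$ there are polynomials $\Psi_\nu$ over $F_\emptyset$, for $\nu\in\Lambda\cup\{0\}$, that use only monomials of $\Psi$ and satisfy the following for all $(t,a)\in T\times A$.
\begin{itemize}
\item[(a)] If $(t,a)$ is not a near root, then $\Psi_0(t,a)\ne0$ and $\Psi_\nu(t,a)=O(|\Psi_0(t,a)|)$ for all $\nu$.
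\item[(b)] If $(t,a)$ is a near root, then $\Psi_a(t,a)\ne0$ and $\Psi_\nu(t,a)=O(\eps^Q|\Psi_a(t,a)|)$ for all $\nu\ne a$.
\end{itemize}
\end{claim}

\begin{proof}
Let $F$ be generated by the coefficients of $\Psi$ and the numbers $\xi_{k,b}$ with $k<j$. For $a\in\Lambda$, the number $\xi_{j,a}$ is a root of some $\st(\Psi(t,\cdot)/\|\Psi(t,\cdot)\|)$, so it is algebraic over $\bar F$. Claim~\ref{cl:fields}(a) gives the bound on $|\Lambda|$.

Expand $\Psi$ in powers of $\eps$, with real polynomials as coefficients. For each $t\in T$ take the first term that does not vanish identically after substituting $t$. List the polynomials of these terms in their original order as $\psi_1,\psi_2,\dots$, and let $\psi_{k(t)}$ be the one belonging to $t$. Then $\psi_k$ has these properties:
\begin{itemize}
\item[(i)] $\psi_k(t,\cdot)=0$ if $k(t)>k$, and $\psi_k(t,\cdot)\ne0$ if $k(t)=k$;
\item[(ii)] $\psi_k(t,b)=0$ at every near root $(t,b)$ with $k(t)=k$;
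\item[(iii)] $\psi_k(t,b)\ne0$ at every other $(t,b)$ with $k(t)=k$.
\end{itemize}
The equalities are linear equations for the coefficients over the field generated by the numbers $\xi$. Solutions over that field are dense among the real solutions, so there is a polynomial $\psi_{0,k}$ over it satisfying (i)--(iii).

For $a\in\Lambda$, omit (iii) and the equations in (ii) with $b=a$. The remaining conditions do not involve $\xi_{j,a}$, so they have a solution $\psi_{a,k}$ over the field generated by the other numbers $\xi$. Since $\xi_{j,a}$ is transcendental over this field, (i) gives $\psi_{a,k}(t,a)\ne0$ whenever $k(t)=k$.

Put $\Psi_\nu=\sum_k\eps^{Qk}\psi_{\nu,k}$. Then $\Psi_\nu(t,a)=\eps^{Qk(t)}(\psi_{\nu,k(t)}(t,a)+O(\eps^Q))$, which implies (a) and (b).
\end{proof}

\begin{claim}\label{cl:approx}
For every invertible $n\times n$ matrix $g$ over $\K$ there are
\begin{itemize}
\item a chain $(E_l)$ in $A^j$ of rank at most $jD^j$, with $E_l=\emptyset$ for $l\ge\ell_j$,
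\item a set $\Sigma\subset A$ of bounded size, and
\item $n\times n_j$ polynomial matrices $G_l$ of type $(l,8^j)$ over $F_\Sigma$, for $0\le l\le\ell$,
\end{itemize}
such that for all $l$ and $t\in A^j\setminus E_l$ some positive $\lambda\in F_\emptyset$ satisfies
\begin{equation}\label{eq:approx}
g\bigl(B_t-\lambda G_l(t)\bigr)=O(\delta_j\|gB_t\|).
\end{equation}
\end{claim}

\begin{proof}
We use induction on $j$. For $j=0$ take $G_l=I$ and $E_l=\emptyset$. Let $j\ge1$, let $E'_l$ and $G'_l$ be the objects for $j-1$, and let $\Delta_l$ be as in Claim~\ref{cl:deep}. Put
\[
E_l=(E'_l\times A)\cup\Delta_l\quad\text{for }l<\ell_j,\qquad E_l=\emptyset\quad\text{for }l\ge\ell_j.
\]
If $E'_l\ne\emptyset$, then $l<\ell_{j-1}$ and so $b_j(l)=D$. Hence, if $U'$ controls $(E'_l)$ and $A_0\subset A$ has $\min(D,|A|)$ elements, then $U'\times A_0$ controls $(E'_l\times A)$. The rank of $(E_l)$ is thus at most $(j-1)D^j+D^j$.

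Fix $l$ and let $T=A^{j-1}\setminus E'_l$. For $t\in T$ put $M_t=\st(gB_t/\|gB_t\|)$. As $M_t\ne0$, the polynomial matrix $M_tV_j(x)$ is nonzero. Choose a real row $\rho$ and a real column $\sigma$ such that none of the polynomials $\rho M_tV_j(x)\sigma$ is zero. Apply Claim~\ref{cl:bump} to
\[
\Psi=\rho\,g\,G'_l\,V_j(x)\,\sigma,
\]
where $x$ is the last variable, with $Q$ so large that $\eps^Q\le\delta_j^{\ell+3}$. By the induction hypothesis, a positive multiple of $\Psi(t,\cdot)$ has standard part $\rho M_tV_j(x)\sigma$. So if $(t,a)$ is not a near root, then $M_tV_j(\xi_{j,a})\ne0$, that is, $\|gB_{t,a}\|\asymp\|gB_t\|$. Define
\[
\Phi=\Psi_0^2\,V_j(x)+\delta_j\sum_{a\in\Lambda}\Psi_a^2\,X^l_{\cdot,a},\qquad G=G'_l\Phi,
\]
where $X^l_{\cdot,a}$ is viewed as a polynomial in the first $j-1$ variables. The matrix $G$ has type $(l,6\cdot8^{j-1})$.

Let $(t,a)\in(T\times A)\setminus\Delta_l$. If it is not a near root, then
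\[
\Phi(t,a)=\Psi_0(t,a)^2\bigl(X_{t,a}+O(\delta_j)\bigr),\qquad gB_t=O(\|gB_{t,a}\|).
\]
If it is a near root, then
\[
\Phi(t,a)=\delta_j\Psi_a(t,a)^2\bigl(X_{t,a}+O(\delta_j^{l+2})\bigr),\qquad gB_t=O(\delta_j^{-l-1}\|gB_{t,a}\|).
\]
In both cases the induction hypothesis and $\delta_{j-1}=\delta_j^{\ell+2}$ show that $G$ satisfies~\eqref{eq:approx} at $(t,a)$. For $l<\ell_j$ we take $G_l=G$.

For $l\ge\ell_j$ we have $T=A^{j-1}$, and only the points of $\Delta_l$ are missing. Now $P_l$ takes arbitrary values on any $n$ or fewer points of $A^j$, while $h_l(\Delta_l)\le D^j<n$. Hence $|\Delta_l|\le D^j$. By interpolation, there is a $q\in P_l$ whose zero set in $A^j$ is $\Delta_l$, and for $u\in\Delta_l$ there is a $p_u\in P_l$ that is $1$ at $u$ and $0$ on the rest of $\Delta_l$. All of them can be taken over $F_\emptyset$. If $\eta$ is a sufficiently high power of $\eps$, then
\[
G_l=q^2G+\eta\sum_{u\in\Delta_l}p_uB_u
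\]
satisfies~\eqref{eq:approx} on all of $A^j$, and it has type $(l,8^j)$.

Finally, enlarge the set $\Sigma$ for $j-1$ by all the sets $\Lambda$ and by the entries of the tuples in $\Delta_{\ell_j}$. Its size remains bounded.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:few}]
Put $c_r=1+\sum_{j=1}^r8^{j^2}2^jj^2$, and let $L\subset\K^n$ have codimension $c$. Fix a basis of $L$. Suppose that $L$ meets $\Gamma_i$ in a point of the form~\eqref{eq:cone}. We will find a set $\Sigma_i\subset[i-1]$ of bounded size with the following property.
\begin{itemize}
\item[$(*)$] If a field $F\supset F_{\Sigma_i}$ contains the coordinates of the basis of $L$, then the entries of $s_i$ are algebraically dependent over $\bar F$.
\end{itemize}

\textbf{Choosing the viewpoint.} Given positive weights $v_t$ $(t\in T)$, select $n$ columns of the matrices $v_tB_t$ whose determinant has the largest absolute value. It is nonzero by the spanning condition. Call the inverse $g$ of the selected matrix a \emph{frame} for these weights. By Cramer's rule $\|v_tgB_t\|\le1$ for all $t\in T$, and every coordinate unit vector is a column of some $v_tgB_t$.

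Start with weights $w_t\asymp\|z_t\|$ that are rational powers of $\eps$. For $j=1,\dots,r$ in turn, do the following. Take a frame $g_j$ for the current weights. Apply Claim~\ref{cl:approx} to $g_j$ and the grid $[i-1]^{j-1}$, and then apply Claim~\ref{cl:strata} to the resulting chain. For each $t\in T$ of length $j-1$, let $l(t)$ be the index with $t\in\Theta_{l(t)}$, and let $\tilde B_t=\lambda G_{l(t)}(t)$ be the approximation from~\eqref{eq:approx}. Lower the weight of $t$ to
\[
w'_t=\delta_j^{l(t)+1}w_t.
\]
Let $g$ be a frame for the final weights $w'_t$. Let $\Sigma_i$ consist of the $r$ sets $\Sigma$ given by Claim~\ref{cl:approx} and of the entries of the at most $n$ tuples selected for $g$. Then $g$ and all $\tilde B_t$ have entries in $F_{\Sigma_i}$.

Each weight used for $g_j$ is at most $\delta_j^{-\ell-1}$ times the final weight of the same tuple. Hence $\|gg_j^{-1}\|\le\delta_j^{-\ell-1}$. For $t\in T$ of length $j-1$ we have $\|w_tg_jB_t\|\le1$, and therefore
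\begin{equation}\label{eq:error}
w_tg(B_t-\tilde B_t)=O(\delta_j^{-\ell-1}\delta_{j-1})=O(\eps).
\end{equation}
In particular $w'_tg\tilde B_t=O(1)$. Since $X_{t,i}-X_{t,i}^{l(t)}=O(\delta_j^{l(t)+2})$, it follows that $gB_{t,i}z_t=g\tilde B_tX^{l(t)}_{t,i}z_t+O(\eps)$. Thus, for some positive integer $C$, there exist $x\in L$ and nonnegative vectors $z_t$ such that
\begin{equation}\label{eq:condition}
w_t/C\le\|z_t\|\le Cw_t\quad(t\in T),\qquad
\Bigl\|gx-\sum_{t\in T}g\tilde B_tX^{l(t)}_{t,i}z_t\Bigr\|\le C\eps.
\end{equation}

\textbf{The set is thin.} Let $W$ be spanned by the columns of the matrices $\tilde B_tX^{l(t)}_{t,i}$ $(t\in T)$. For tuples of length $j-1$ with $l(t)=l$, these matrices are multiples of the values on $\Theta_l$ of the polynomial matrix $G_lX^l_{\cdot,i}$, which has type $(l,8^j)$. The values of each of its $n_j$ columns span a space of dimension at most $8^{j^2}h_l(\Theta_l)$. By Claim~\ref{cl:strata},
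\[
\dim W\le\sum_{j=1}^rn_j\,8^{j^2}2^jj^2D^{j-1}<c.
\]
So there is a row vector $f$ with $\|f\|=1$ such that $fg$ vanishes on $L+W$. As $g$ is a frame, some $t_0\in T$ satisfies $\|w'_{t_0}fgB_{t_0}\|\ge1$. By~\eqref{eq:error},
\begin{equation}\label{eq:visible}
\|w'_{t_0}fg\tilde B_{t_0}\|\ge1/2.
\end{equation}

\textbf{The set can be moved.} Let $j-1$ be the length of $t_0$ and let $l=l(t_0)$. Choose a real polynomial column vector of type $(l,3\cdot8^{j-1})$ whose entries have the same signs, including zero, as the entries of $q_l^2(fgG_l)^{\mathsf T}$ at every point of $[i-1]^{j-1}$. It exists because these requirements are linear equations and inequalities with real coefficients, and they have a solution over $\K$. Let $R$ be the matrix with $n_j$ copies of this column.

Suppose that $(*)$ fails for a field $F$. The existence of $x\in L$ and $z_t\ge0$ satisfying~\eqref{eq:condition} is a first-order condition on $s_i$, which enters through the matrices $X^{l(t)}_{t,i}$, and all its parameters lie in $F$. By Claim~\ref{cl:fields}(b), it still holds, with some $x'$ and $z'_t$, after we add $\eta R$ to $S_{j,i,l}$ for a small real $\eta>0$. This change can affect only tuples of length $j-1$ with $l(t)\ge l$, and $R(t)=0$ if $l(t)>l$. Multiplying the vector in~\eqref{eq:condition} by $f$, we get
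\[
\eta\sum_{t\in T\cap\Theta_l}\delta_j^{l+1}fg\tilde B_tR(t)z'_t=O(\eps).
\]
Every term of the sum is nonnegative by the choice of the signs. The term of $t_0$ exceeds a positive real number, by~\eqref{eq:visible} and $\|z'_{t_0}\|\ge w_{t_0}/C$. This contradiction proves $(*)$.

\smallskip
\textbf{Counting.} Let $M$ be the bound on $|\Sigma_i|$. Color the indices $i$ with $L\cap\Gamma_i\ne\emptyset$ in increasing order with $M+1$ colors, so that $i$ does not share its color with an element of $\Sigma_i$. Let $J$ be a color class, and let $F$ be generated over $F_{[N]\setminus J}$ by the at most $n^2$ coordinates of the basis of $L$. The entries of all the lists $s_i$ $(i\in J)$ together are algebraically independent over $\bar F_{[N]\setminus J}$. Passing to $\bar F$ lowers their transcendence degree by at least $|J|$ according to $(*)$, and by at most $n^2$ according to Claim~\ref{cl:fields}(a). Hence $L$ meets at most $m_0=(M+1)n^2$ of the cones.
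\end{proof}

\section{Piercing theorems}\label{sec:pierce}

In this section we prove Theorem~\ref{thm:pierce}. We return to the real numbers, put $n=d+1$, and fix $1\le c\le d$. The Euclidean norm is denoted by $|\cdot|$, and $G\preceq G'$ means that $G'-G$ is positive semidefinite.

Let $0<\delta<1$. A sequence of unit vectors in $\R^n$ is \emph{$\delta$-independent} if each of them is at distance at least $\delta$ from the span of the previous ones. A convex cone is \emph{$\delta$-fat} if it contains such a sequence of length $c+1$.

\begin{claim}\label{cl:fat}
There is a finite set $\mathcal N_\delta$ of subspaces of codimension $c$ such that every $\delta$-fat cone contains a nonzero vector of one of them.
\end{claim}

\begin{proof}
For a $\delta$-independent sequence $y_1,\dots,y_{c+1}$, choose a subspace of codimension $c$ that meets its span exactly in the line through $\sum y_k$. The same subspace contains a positive combination of every sufficiently close sequence. The set of all these sequences is compact.
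\end{proof}

A closed convex cone $K\ne\{0\}$ is \emph{round} if there is an $\eta>0$ such that every nonzero $x\in K$ lies in a closed ball of radius at least $\eta|x|$ contained in $K$. The next claim replaces the choice of a smallest set: either some viewpoint makes all cones fat, or from some viewpoint the thin cones are evenly spread.

\begin{claim}\label{cl:view}
Let $K_1,\dots,K_N$ be round cones, and suppose that no invertible linear map makes all of them $\delta$-fat. Then there are an invertible $G$ and a convex combination $Q$ of orthogonal projections of rank at most $c$ such that $Q\preceq(c/n+9\delta^2)I$, and for each of these projections $P$ there is an $i$ with $|y-Py|\le\delta|y|$ for all $y\in GK_i$.
\end{claim}

\begin{proof}
For invertible $G$, let $\mathcal P(G)$ be the set of orthogonal projections $P$ such that, for some $i$, the range of $P$ is spanned by a $\delta$-independent sequence of at most $c$ vectors of $GK_i$, and $|y-Py|\le\delta|y|$ on $GK_i$. A maximal $\delta$-independent sequence in a cone $GK_i$ that is not $\delta$-fat shows that $\mathcal P(G)\ne\emptyset$. The map $\mathcal P$ has closed graph, because the cones are closed and the span of a $\delta$-independent sequence depends continuously on it.

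Let $\eta$ be a common roundness constant. By compactness there is a $\tau>0$ such that if the projection of a unit vector $w$ to the span of a $\delta$-independent sequence has length at least $\delta$, then $|\langle y,w\rangle|\ge\tau$ for some $y$ in the sequence. Put $R=\max(2,1/(\eta\tau))$ and $\theta=c/n+9\delta^2$.

Consider the compact convex set of pairs $(G,Q)$ of symmetric matrices with $I\preceq G\preceq RI$, $0\preceq Q$ and $\tr Q\le c$. Assign to $(G,Q)$ all pairs $(G',Q')$ in this set for which $G'$ minimizes $\tr((Q-\theta I)G')$ and $Q'\in\conv\mathcal P(G)$. This map has closed graph and nonempty convex values. By Kakutani's theorem~\cite{kakutani}, some pair $(G,Q)$ belongs to its own image. We show that $Q\preceq\theta I$.

Suppose that $Q$ has a unit eigenvector $w$ with eigenvalue greater than $\theta$. It also has a unit eigenvector $u$ with eigenvalue at most $c/n$. Writing the trace in an eigenbasis of $Q$, we see that minimality forces $\langle Gw,w\rangle=1$ and $\langle Gu,u\rangle=R$. Thus $Gw=w$ and $Gu=Ru$. It suffices to prove that
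\[
|Pw|^2\le|Pu|^2+9\delta^2\qquad\text{for all }P\in\mathcal P(G),
\]
since averaging then gives the contradiction $\langle Qw,w\rangle\le\theta$.

We may assume $|Pw|\ge\delta$. Then the cone $GK_i$ belonging to $P$ contains a unit vector $Gx$ with $|x|\ge|\langle x,w\rangle|=|\langle Gx,w\rangle|\ge\tau$. So $x$ lies in a ball in $K_i$ with some center $x_0$ and radius $\varrho\ge1/R$. The two vectors $G(x_0\pm\varrho u)$ of $GK_i$ have length at most $1+2\varrho R\le3\varrho R$, so both are within $3\delta\varrho R$ of the range of $P$. Their difference is $2\varrho Ru$. Hence $|u-Pu|\le3\delta$ and $|Pu|^2\ge1-9\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
Let $c=\lfloor n^{1-1/r}\rfloor$, and suppose that the theorem fails. Then for every $\delta$ some finite $r$-wise intersecting family cannot be pierced by $|\mathcal N_\delta|$ flats of codimension $c$. We may assume that its members are polytopes, by keeping one common point for each subfamily of size at most $r$ and taking convex hulls. Place the family in the hyperplane $x_n=1$ of $\R^n$, add a small ball of $\R^n$ to each member, and take the cones generated by the inflated sets. These cones are round. If the ball is small enough, then no $|\mathcal N_\delta|$ subspaces of codimension $c$ meet all the cones outside the origin, by compactness of the Grassmannian. By Claim~\ref{cl:fat}, the hypothesis of Claim~\ref{cl:view} holds.

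By Carath\'eodory's theorem, we may assume that $Q$ is a convex combination of $n^2+1$ projections. For any $r$ of them, with repetitions allowed, the corresponding cones $GK_i$ have a common unit vector, which is within $\delta$ of all $r$ ranges. Let $\delta\to0$ and pass to a convergent subsequence. After discarding zero weights, we obtain subspaces $U_k$ of dimension at most $c$, any $r$ of which share a nonzero vector, and positive weights $\lambda_k$ with sum $1$. Their orthogonal projections $P_k$ satisfy $\sum\lambda_kP_k\preceq(c/n)I$. Consequently, for every subspace $W$ with orthogonal projection $P_W$,
\begin{equation}\label{eq:average}
\sum_k\lambda_k\dim(W\cap U_k)\le\sum_k\lambda_k\tr(P_WP_k)\le\frac cn\dim W.
\end{equation}
For $W=U_1$ we have $\dim(W\cap U_1)>(c/n)\dim W$, so some $k$ satisfies $\dim(U_1\cap U_k)<c^2/n$. Applying~\eqref{eq:average} another $r-2$ times, we find $r$ of the subspaces whose intersection has dimension less than $c^r/n^{r-1}\le1$. This is a contradiction.
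\end{proof}

The same proof applies when $r$ is comparable to $d$. For lines, that is, for $c=n-2\ge1$, inequality~\eqref{eq:average} lets us lower a dimension greater than $n/2$ by two, and any other positive dimension by one. Starting from $W=\R^n$, we reach zero in at most $\lfloor3n/4\rfloor$ steps. Thus for $d\ge2$, boundedly many lines pierce every finite $\lfloor3(d+1)/4\rfloor$-wise intersecting family of convex sets in $\R^d$.

We have not determined the exact value of $\kappa(d,r)$, and our constant $C_r$ grows quickly with $r$. We expect that this growth is an artifact of the proof.

\begin{conjecture}
There is an absolute constant $C$ such that $\kappa(d,r)\le Cd^{1-1/r}$ for all $d\ge1$ and $r\ge2$.
\end{conjecture}

\end{document}
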